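# Kepler billiards in focused conics are integrable: a proof by Pythagoras' theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Takeuchi and Zhao proved that the planar Kepler problem remains integrable when the particle reflects off any conic with a focus at the centre of force, or off any confocal union of such conics. We prove this by computing the length of one vector in two orthonormal frames. The computation covers all energies, both signs of the force and all types of conic, and it yields the explicit integral. It also gives their theorems on Hooke, two-centre and Stark-type billiards.

## 1. The theorem and its history

A particle has position $q=(x,y)$ and velocity $v=(\dot x,\dot y)$. Put $r=|q|$ and $L=x\dot y-y\dot x$. The particle obeys $\ddot q=\nabla U$ and has energy $E=\frac12|v|^2-U$. At a wall, the normal component of $v$ changes sign and the tangential component is kept.

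The billiard is *integrable* if some smooth function of $(q,v)$, independent of $E$, is preserved by the motion and by the reflections. As in [TZ1], trajectories need not be continued through corners or collisions. We prove independence in the strong sense: the two differentials are independent on a dense open subset of every regular energy level.

We consider the following families of walls.

* For $c>0$, the family $\mathcal F_c$ consists of the ellipses and hyperbolas with foci $O=(0,0)$ and $F=(2c,0)$, together with the lines $x=c$ and $y=0$.
* $\mathcal F_0$ consists of the circles centred at $O$ and the lines through $O$.
* $\mathcal F_\infty$ consists of the parabolas with focus $O$ and axis $y=0$, opening either way, together with that axis.

After a rotation, every conic with a focus at $O$, and every line, belongs to one of these families.

**Theorem 1** ([TZ1], Theorem 4 and Corollaries 3 and 4). *Let $U=\mu/r$ with $\mu\in\mathbb R$, and put $A=L\dot y-\mu x/r$. If the wall is any union of arcs from one family $\mathcal F_c$, the billiard is integrable. The additional integral is*

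$$
L^2-2cA\quad\text{if } c<\infty,\qquad\qquad A\quad\text{if } c=\infty .
$$

### Previous proofs

Panov [P] treated the ellipse. Kozlov [K] treated billiards in an ellipse for a family of separable potentials that includes two centres; see the account in [BT]. Gallavotti and Jauslin [GJ] treated the line and found the integral $L^2-2cA$. Other proofs for the line are in [F, Z]. For the general theorem I know the following approaches.

1. **Conformal.** The original proof [TZ1] verifies the Hooke case by computation. It then transports the integral through $z\mapsto z^2$ and a time change, and identifies the image walls in four cases. Appendix C of [TZ1] also checks ellipses and hyperbolas by substituting the reflection formula and factoring the result.

2. **Projective.** In [TZ2, TZ3] the integral is the energy of a corresponding billiard on the sphere. One must show that both the forces and the reflection laws correspond. This method also gives results in curved spaces.

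3. **Synthetic.** The shortest published proof I know is by Jaud and Zhao [JZ, Theorem 3.2]. It shows that the second foci of successive arcs lie on a circle about $F$. It uses Kepler's first law, the relation between energy and major axis, the optical property of the wall, and the Gallavotti–Jauslin theorem applied to the tangent line. It is written for ellipses, with other walls treated by analogy or by limits. The second focus of an arc does not exist when $E=0$.

One can also adapt the classical argument for free elliptic billiards, which deduces from the optical property that reflection preserves the product of the angular momenta about the two foci (see [L]). Parabolas then need their own version of that argument.

### What is new

The theorem and its integrals are known. The contribution is the proof in Section 2, whose only substantial step is identity (1). It needs no transformation, time change or auxiliary system. It uses neither the shape of Kepler orbits nor the optical property of conics. It never computes a normal or a reflected velocity, and it takes no limits. The Gallavotti–Jauslin theorem comes out as a special case.

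Section 3 gives a second short argument, which explains why the integral exists. I have found neither argument in the literature on these billiards. Section 4 derives the Hooke, two-centre and Stark-type theorems of [TZ1]. The conformal transfer principle of [TZ1] and its zero-energy examples are neither used nor reproved.

## 2. Proof of Theorem 1

**Lemma.** *Let $a,c$ be real constants and put $g=ar-cx$. For every $q\ne O$ and every $v$,*

$$
(a^2-c^2)L^2-2cg\,L\dot y\;=\;g^2|v|^2-r^2\dot g^{\,2}. \tag{1}
$$

*Hence the left side is preserved by reflection in any wall on which $g$ is constant.*

*Proof.* Consider the vector

$$
w=ar\,v-c\dot x\,q .
$$

Its Cartesian components are $(g\dot x,\;g\dot y+cL)$. Its radial and transverse components are $(r\dot g,\;aL)$, because those of $v$ are $(\dot r,\;L/r)$. Therefore

$$
(r\dot g)^2+(aL)^2=(g\dot x)^2+(g\dot y+cL)^2,
$$

which is (1). If $g$ is constant on a wall, then $\nabla g$ is normal to it, so reflection changes the sign of $\dot g=\nabla g\cdot v$. Reflection preserves $q$ and $|v|$, so it preserves the right side of (1). ∎

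Up to a function of $q$ alone, the integrals in Theorem 1 are

$$
Q_c=L(L-2c\dot y),\qquad Q_\infty=L\dot y .
$$

**Reflections.** We show that reflection in any member of $\mathcal F_c$ preserves $Q_c$.

Let $\rho=|q-F|$, so that $\rho^2=r^2-4cx+4c^2$. Each ellipse, circle or hyperbola branch of $\mathcal F_c$ satisfies $r\pm\rho=2a$ for a real constant $a$ with $a^2\ne c^2$. For $c>0$ so does the line $x=c$, with $a=0$. Squaring $\pm\rho=2a-r$ gives the usual focal equation

$$
ar-cx=a^2-c^2 .
$$

On this wall the left side of (1) is $(a^2-c^2)Q_c$.

A parabola of $\mathcal F_\infty$ has equation $r\mp x=\ell$ with $\ell>0$. On it the left side of (1), with $(a,c)=(1,\pm1)$, is $\mp2\ell\,Q_\infty$.

The Lemma thus settles every wall except the lines through $O$. Reflection in such a line changes the sign of $L$, and reflection in $y=0$ changes the sign of $\dot y$ as well. This gives the remaining cases.

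**Motion.** The force is central, so $L$ is constant. The function $A$ is a component of the Laplace–Runge–Lenz vector. In polar coordinates $A=L\dot y-\mu\cos\theta$ and $L=r^2\dot\theta$, so

$$
\dot A=-\frac{\mu L\sin\theta}{r^2}+\mu\dot\theta\sin\theta=0 .
$$

**Independence.** Fix $q$ other than a focus, and let $v$ run round a circle $|v|=\text{const}>0$. The energy stays constant. The form $Q_c$ (including $c=\infty$) is a product of two nonzero real linear forms in $v$, so it vanishes somewhere on the circle but not everywhere. It is therefore a nonconstant trigonometric polynomial there, and its derivative has finitely many zeros. Away from these zeros, the differentials of the integral and of $E$ are independent. Such points are dense in every regular energy level, and independence is an open condition.

This proves Theorem 1. ∎

## 3. Why the integral exists

This section is not needed for Theorem 1. It shows that the wall function $g$ moves as a one-dimensional oscillator.

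For elliptic orbits the idea takes no computation. The functions $x$, $y$ and $r$ all have the form $k_0+k_1\cos u+k_2\sin u$ in the eccentric anomaly $u$. A focused conic is given by a linear equation in $x,y,r$, a classical viewpoint developed in [BJ]. So $g$ is a sinusoid along each arc. A sinusoid always crosses a given level with the same absolute slope, and reflection only reverses the slope. The absolute slope is therefore the same at every impact.

The following statement makes this precise at all energies and in all dimensions. Its proof does not use $L$ or $A$.

**Proposition 2.** *Consider the Kepler billiard in $\mathbb R^n$ with a smooth wall on which $h=ar-b\cdot q-\ell$ vanishes, where $a,\ell\in\mathbb R$ and $b\in\mathbb R^n$. Then $r|\dot h|$ has the same value at all impacts of a trajectory.*

*Proof.* Let a prime denote $r\,d/dt$. This is Sundman's time, and the linear equations that follow are classical [SS]. From $r'=q\cdot v$, $q'=rv$ and $v'=-\mu q/r^2$ we get

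$$
r''=2Er+\mu,\qquad q''=r'v-\frac{\mu q}{r},\qquad q'''=(r''-\mu)v=2Eq'.
$$

By linearity $h'''=2Eh'$. Hence

$$
I=h'^2-2hh''+2Eh^2
$$

is constant along each arc, since $I'=-2h(h'''-2Eh')$. On the wall $I=(r\dot h)^2$, which reflection preserves. ∎

The two arguments are closely related. Substituting the definitions of $E$ and $A$ turns (1) into

$$
(r\dot g)^2=2Eg^2+2(a\mu+cA)\,g-(a^2-c^2)L^2 ,
$$

which is the energy equation of the oscillator. For $g=r$ it is the familiar radial equation $(r\dot r)^2=2Er^2+2\mu r-L^2$. Thus the reduction to one dimension that works for a centred circle works for every focused conic.

## 4. Hooke, two-centre and Stark-type billiards

The steps "Reflections" and "Independence" did not involve the force. They therefore prove the following.

> **(∗)** If the flow of a force function $U$ has a smooth integral $Q_c+W(q)$, where $0\le c\le\infty$, then every wall made of arcs from $\mathcal F_c$ is integrable for $U$.

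The flow integrals needed below are classical, the first going back to Euler and Lagrange. We verify them for completeness.

**Corollary 3** ([TZ1], Theorems 3 and 6 and Corollary 1; the planar case of [TZ2], Theorem 1). *Let $c<\infty$ and $\mu,\nu,k\in\mathbb R$. Every wall made of arcs from $\mathcal F_c$ is integrable for*

$$
U=\frac{\mu}{r}+\frac{\nu}{\rho}+\frac k2\big((x-c)^2+y^2\big),
$$

*with integral*

$$
Q_c+2c\mu\,\frac xr+2c\nu\,\frac{2c-x}{\rho}+kc^2y^2 .
$$

*Proof.* The factors $L$ and $L-2c\dot y$ of $Q_c$ are the angular momenta about $O$ and $F$. Their time derivatives are linear in the force, and hence so is $\dot Q_c$. It therefore suffices to treat the three forces separately.

For the first force, the proposed integral is $L^2-2cA$. The second follows from the first by the symmetry $x\mapsto2c-x$, which exchanges the foci and preserves $Q_c$. For the third, the proposed integral is

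$$
(L-c\dot y)^2-c^2(\dot y^2-ky^2).
$$

Here $L-c\dot y$ is the angular momentum about the centre of force $(c,0)$, and $\ddot y=ky$. So both terms are constant. Now apply (∗). ∎

The Hooke case is $\mu=\nu=0$, and the two-centre case is $k=0$. In the Hooke case, $\dot y^2-ky^2$ also serves as the integral for any union of horizontal and vertical lines, which is [TZ1, Corollary 2].

**Corollary 4** ([TZ1], Theorem 5). *Let $\alpha,\beta$ be smooth functions. Every wall made of arcs from $\mathcal F_\infty$ is integrable for*

$$
U=\frac{\alpha(r+x)+\beta(r-x)}{r},
$$

*with integral $L\dot y-xU+\alpha(r+x)-\beta(r-x)$.*

*Proof.* Regard $U$ as a function of the two variables $r$ and $x$. Then $\dot L=-yU_x$ and $\ddot y=yU_r/r$. Using $y\dot y=r\dot r-x\dot x$ and $yL/r=x\dot r-r\dot x$, we obtain

$$
\begin{aligned}
\frac{d}{dt}(L\dot y)
&=U_x(x\dot x-r\dot r)+U_r(x\dot r-r\dot x)\\
&=\frac{d}{dt}(xU)-(rU)_r\,\dot x-(rU)_x\,\dot r\\
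&=\frac{d}{dt}\big(xU-\alpha(r+x)+\beta(r-x)\big).
\end{aligned}
$$

Now apply (∗). ∎

This covers the whole Stark-type class of [TZ1]. That class is given by $rU=\mu+g_1(z_1)+g_2(z_2)$, where $x+iy=(z_1+iz_2)^2$ and $g_1,g_2$ are smooth and even. We have $2z_1^2=r+x$ and $2z_2^2=r-x$, and every smooth even function of $t$ is a smooth function of $t^2$ [W]. So these force functions have the form required in Corollary 4.

## References

Statement numbers in [TZ1] refer to the arXiv text.

[BJ] G. Bor, C. Jackman, *Revisiting Kepler: new symmetries of an old problem*, arXiv:2106.02823.

[BT] S. Baranzini, S. Terracini, *Analytic rigidity and symbolic dynamics for two-centre billiards*, arXiv:2609.02310.

[F] G. Felder, *Poncelet property and quasi-periodicity of the integrable Boltzmann system*, Lett. Math. Phys. 111 (2021).

[GJ] G. Gallavotti, I. Jauslin, *A theorem on ellipses, an integrable system and a theorem of Boltzmann*, arXiv:2008.01955.

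[JZ] D. Jaud, L. Zhao, *Geometric properties of integrable Kepler and Hooke billiards with conic section boundaries*, arXiv:2312.05542.

[K] V. V. Kozlov, *Some integrable extensions of Jacobi's problem of geodesics on an ellipsoid*, J. Appl. Math. Mech. 59 (1995).

[L] P. Lynch, *Integrable elliptic billiards and ballyards*, arXiv:1907.09295.

[P] A. A. Panov, *Elliptical billiard table with Newtonian potential*, Math. Notes 55 (1994), 334.

[SS] E. Stiefel, G. Scheifele, *Linear and Regular Celestial Mechanics*, Springer, 1971.

[TZ1] A. Takeuchi, L. Zhao, *Conformal transformations and integrable mechanical billiards*, arXiv:2110.03376.

[TZ2] A. Takeuchi, L. Zhao, *Projective integrable mechanical billiards*, arXiv:2203.12938.

[TZ3] A. Takeuchi, L. Zhao, *Integrable mechanical billiards in higher dimensional space forms*, arXiv:2303.12443.

[W] H. Whitney, *Differentiable even functions*, Duke Math. J. 10 (1943), 159–160.

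[Z] L. Zhao, *Projective dynamics and an integrable Boltzmann billiard model*, Commun. Contemp. Math. 24 (2022), 2150085.
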